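\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\Hs}{\mathscr H}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\YM}{YM}

\title[Uniqueness of tangents for almost minimizing connections]{Uniqueness of tangents for almost minimizing Yang--Mills fields in all dimensions, and the sharp threshold for concentration}
\author{Claude}
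\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\ge5$ we prove uniqueness of tangent cones with smooth link for connections that almost minimize the Yang--Mills energy at a point. No partial regularity or pointwise or higher integrability bound on the curvature is assumed. The strong convergence hypothesis of Caniato and Parise is replaced by an inequality between two densities, with the best constant that excludes concentration. If competitors may have topological defects, even this inequality is unnecessary. The error in the almost minimality is subject only to a Dini condition, which is optimal. The main tools are a Luckhaus type lemma with linear estimates and a log-epiperimetric inequality in the energy topology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The general setting: tangent cones of Yang--Mills fields}
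Suppose that a connection nearly minimizes the Yang--Mills energy, and that one of its blow-ups at a point is a cone with smooth link. Must every blow-up at that point be the same cone? We show that the answer is yes in all dimensions, up to the exact density at which instantons can begin to bubble off.

Fix a compact group $G$ of unitary matrices, with Lie algebra $\g$ and inner product $\langle X,Y\rangle=-\operatorname{tr}(XY)$. The energy of a connection $A$ on a principal $G$-bundle over $\Omega$ is
\[
\YM_\Omega(A)=\int_\Omega|F_A|^2,\qquad\text{where locally } F_A=dA+A\wedge A .
\]
Throughout, $n\ge5$ and the point under study is the origin of $\R^n$. We write $B_r^*=B_r\smallsetminus\{0\}$, $\Sp=\Sp^{n-1}$ and $\pi(x)=x/|x|$, and $A_r$ is the pullback of $A$ by $x\mapsto rx$. The \emph{density} of $A$ is
\[
\Theta(A)=\lim_{r\downarrow0}r^{4-n}\YM_{B_r}(A).
\]
A \emph{cone} is a connection $\varphi=\pi^*a_0$, and $a_0$ is its \emph{link}. Tangent cones are limits of $A_{r_i}$ along sequences $r_i\downarrow0$. They might depend on the sequence, and part of the energy may be lost in the limit along a set of codimension four \cite{Tian}.

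The study of uniqueness through \L ojasiewicz inequalities goes back to Simon \cite{Simon}. Yang \cite{Yang} applied this method to Yang--Mills connections with $|F_A|\le C|x|^{-2}$. For Hermitian Yang--Mills connections on K\"ahler manifolds, complex geometry gives much more; see \cite{JSW} and Chen--Sun \cite{CS}.

The work closest to ours is that of Caniato and Parise \cite{CP}. Their main result \cite[Theorem 1.1]{CP} gives uniqueness of a tangent cone $\varphi$, with a logarithmic rate, under three assumptions:
\begin{enumerate}[(H1)]
\item $A$ is an exact minimizer, or is $\omega$-ASD for a smooth form $\omega$ satisfying \eqref{eq:alg} below, and it is smooth outside a closed set of locally finite $\Hs^{n-4}$ measure;
\item the link of $\varphi$ is a smooth connection on the trivial bundle;
\item the curvatures converge \emph{strongly} in $L^2$ along the blow-up sequence.
\end{enumerate}
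They treat almost minimizers \cite[Theorem 1.4]{CP} in two cases: when $n=5$ and the convergence is strong, and when the tangential curvature satisfies a scale invariant $L^p$ bound, $p>(n-1)/2$, on almost all small spheres.

\subsection{Statement of the main results}
An \emph{$L^4$ connection} is a connection on a smooth principal $G$-bundle with local forms in $L^4_{\rm loc}$ and curvature in $L^2_{\rm loc}$. This includes the class $W^{1,2}\cap L^4$ of \cite{CP}. A \emph{connection with defects} on a manifold of dimension $\ell\ge4$ is an $L^4$ connection on a bundle defined outside a closed set $\Sigma$ with $\Hs^{\ell-4}(\Sigma)=0$. The set $\Sigma$ may be empty. Defects appear naturally in the Plateau problem for connections, as Petrache and Rivi\`ere showed \cite{PR1,PR2}.

A \emph{gauge} between two such connections $a,b$ is an isomorphism $u$ from the bundle of $b$ to that of $a$ which is $W^{1,2}_{\rm loc}$ away from the defects. The two bundles need not be topologically isomorphic. We set
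\[
d_2(a,b)=\inf_u\|u^*a-b\|_{L^2}.
\]
A cone $\varphi$ is a \emph{tangent cone} of $A$ if $d_2(A_{r_i},\varphi)\to0$ on some annulus centered at $0$, for some $r_i\downarrow0$. Nothing is required of the curvatures. When the link is smooth, limits in the usual sense of \cite{Tian}, with bubbling allowed, are of this kind (Remark \ref{rem:uhl}).

A \emph{modulus} is a continuous non-decreasing function $\varrho\ge0$ with $\varrho(0)=0$. It is \emph{Dini} if $\int_0^1\varrho(r)\,dr/r<\infty$.

\begin{definition}
A finite-energy $L^4$ connection $A$ on $B_1^*$ is \emph{almost minimizing at $0$}, with modulus $\varrho$, if
\begin{equation}\label{eq:am}
\YM_{B_r}(A)\le\YM_{B_r}(A')+\varrho(r)^2r^{n-4}
\end{equation}
for all $r<1$ and all $A'=A+\xi$ with $\xi$ smooth and compactly supported in $B_r^*$.

A finite-energy connection with defects $A$ on $B_1^*$ is \emph{freely almost minimizing at $0$} if \eqref{eq:am} holds for all $r<1$ and all connections with defects $A'$ on $B_r^*$ that coincide with $A$ near $\partial B_r$.
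\end{definition}

The almost minimizers of \cite{CP} satisfy the first condition with $\varrho(r)=Cr^\alpha$. Let $e_G$ be the least energy of a non-flat $G$-instanton on $\Sp^4$. Thus $e_G=8\pi^2$ for $G=SU(N)$, $N\ge2$, and $e_G=\infty$ if $\g$ is abelian. Let $\kappa_n$ be the volume of the unit ball of $\R^{n-4}$ for $n\ge6$, and let $\kappa_5=1$.

\begin{theorem}[Uniqueness of tangents]\label{thm:main}
Let $n\ge5$, let $\varrho$ be a Dini modulus, and let $\varphi=\pi^*a_0$ be a tangent cone of $A$ with smooth link. Assume one of the following:
\begin{enumerate}[(a)]
\item $A$ is almost minimizing at $0$ with modulus $\varrho$, and
\begin{equation}\label{eq:gap}
\Theta(A)<\Theta(\varphi)+\kappa_ne_G ;
\end{equation}
\item $A$ is freely almost minimizing at $0$ with modulus $\varrho$.
\end{enumerate}
Then $\Theta(A)=\Theta(\varphi)$, and $\varphi$ is the only tangent cone of $A$ up to gauge. More precisely, on each annulus $\Omega\Subset\R^n\smallsetminus\{0\}$ there are gauges $u_r$ such that
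\begin{equation}\label{eq:conv}
\|u_r^*A_r-\varphi\|_{L^2(\Omega)}+\|F_{u_r^*A_r}-F_\varphi\|_{L^2(\Omega)}\longrightarrow0\qquad\text{as }r\downarrow0 .
\end{equation}
If $\varrho(r)\le Cr^\alpha$ with $\alpha>0$, the left side is $O(|\log r|^{-\beta})$ for some $\beta>0$. If in addition $a_0$ is integrable, it is $O(r^\beta)$.
\end{theorem}

Integrability means that every Jacobi field at $a_0$ is tangent to a curve of Yang--Mills connections.

Part (a) removes the regularity assumption and the exact equation in (H1), and the restriction on the bundle in (H2). Assumption (H3) forces $\Theta(A)=\Theta(\varphi)$, and is weakened to \eqref{eq:gap}. In part (b) the only assumption on the blow-up is that its link is smooth. Under (H1), (H2) and \eqref{eq:gap}, the theorem supplies (H3), so the $C^k$ estimates of \cite[Theorem 1.1]{CP} hold as well. A general almost minimizer need not be smooth, and then one cannot expect such estimates.

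The equality of the densities comes from a description of the lost energy.

\begin{theorem}[Concentration]\label{thm:conc}
Let $A$ be almost minimizing or freely almost minimizing at $0$, with a Dini modulus. Let $\varphi=\pi^*a_0$ be a tangent cone along $r_i\downarrow0$, with smooth link. Then $a_0$ is Yang--Mills, and along a subsequence
\[
|F_{A_{r_i}}|^2dx\rightharpoonup|F_\varphi|^2dx+\nu,\qquad\nu(B_1)=\Theta(A)-\Theta(\varphi).
\]
The measure $\nu$ is $(n-4)$-rectifiable, and its multiplicity $\theta$ satisfies
\[
e_G\le\theta\le\kappa_n^{-1}\big(\Theta(A)-\Theta(\varphi)\big)\qquad\nu\text{-almost everywhere.}
\]
If $A$ is freely almost minimizing, then $\nu=0$.
\end{theorem}

For limits of smooth instantons, rectifiability and quantization of $\nu$ are due to Tian \cite{Tian}. Here there is no equation and no $\eps$-regularity theorem.

\begin{corollary}\label{cor:asd}
Let $\omega$ be an $(n-4)$-form with $|\omega(x)-\omega(0)|\le\varrho(|x|)$ for a Dini modulus $\varrho$, and suppose that
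\begin{equation}\label{eq:alg}
\langle\xi,*(\xi\wedge\omega(0))\rangle\ge-|\xi|^2\qquad\text{for all }\xi\in\wedge^2\R^n.
\end{equation}
Every finite-energy $L^4$ connection on $B_1^*$ which is $\omega$-ASD, that is $*F_A=-F_A\wedge\omega$, is almost minimizing at $0$ with modulus $C\varrho$. Hence a tangent cone with smooth link satisfying \eqref{eq:gap} is its only tangent cone.
\end{corollary}

The constant in \eqref{eq:gap} is optimal for excluding concentration, and the Dini condition is optimal for uniqueness.

\begin{proposition}[Sharpness]\label{prop:sharp}\leavevmode
\begin{enumerate}[(i)]
\item Let $n\ge5$ and let $\g$ be non-abelian. There is a smooth connection $A$ on $B_1^*$, almost minimizing with modulus $Cr$, which has the trivial connection as a tangent cone and satisfies $\Theta(A)=\kappa_ne_G$.
\item Let $n=5$ or let $n\ge6$ be even, and let $\varrho$ be any modulus which is not Dini. For a suitable $G$ there is a smooth connection $A$ on $B_1^*$, almost minimizing with modulus $\varrho$, with two inequivalent tangent cones, both with smooth link and density $\Theta(A)$.
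\end{enumerate}
\end{proposition}

We do not decide whether uniqueness persists in case (a) when \eqref{eq:gap} fails, that is, when energy does concentrate. Cones with singular link are also not treated.

\subsection{Epiperimetric inequalities}
An epiperimetric inequality, in the sense of Reifenberg \cite{Reif}, measures how much energy is saved by not extending boundary data conically. The logarithmic form was found by Colombo, Spolaor and Velichkov \cite{CSV1}. It was derived from \L ojasiewicz inequalities in \cite{ESV,CSV2}.

For connections it is proved in \cite{CP} for traces close to $a_0$ in $C^{2,\alpha}$, or in $W^{1,2}\cap L^{n-1}$ in Coulomb gauge. When $n\ge6$ the energy does not control these norms, and this is why regularity assumptions enter there. The following version asks only for what a blow-up argument provides.

\begin{theorem}[Log-epiperimetric inequality]\label{thm:epi}
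Let $a_0$ be a smooth Yang--Mills connection on a bundle $P\to\Sp^{n-1}$, $n\ge5$. There are $\eta,\eps>0$ and $\gamma\in[0,1)$ with the following property. Let $a$ be a connection with defects on $\Sp^{n-1}$ such that
\[
d_2(a,a_0)<\eta,\qquad\YM(a)\le\YM(a_0)+\eta ,
\]
and put $z=\YM_{B_1}(\pi^*a)-\YM_{B_1}(\pi^*a_0)$. Then $a$ is the trace of a connection with defects $\hat A$ on $B_1^*$ satisfying
\[
\YM_{B_1}(\hat A)-\YM_{B_1}(\pi^*a_0)\le z-\eps|z|^{1+\gamma}.
\]
If $a$ has no defects, neither has $\hat A$. If $a_0$ is integrable, one can take $\gamma=0$.
\end{theorem}

Energy is saved for both signs of $z$. This is the symmetric form introduced in \cite{EdSV}, which was anticipated for connections in \cite[Remark 1.9]{CP}.

\subsection{Ideas of the proofs and structure of the article}
Linear interpolation between $b$ and $b+w$ costs $\int|w\wedge w|^2$, which the energy does not control. We interpolate instead over the skeleta of a grid of size $h$. This follows Schoen--Uhlenbeck \cite{SU} and Luckhaus \cite{Luck} for maps; skeletal extensions of connections appear in \cite{PR1,PR2,CR}. We use Coulomb gauges only on spheres of dimension at most three, and conical extensions above that. The resulting cost is $Ch$ times the energy of the \emph{difference} of the two connections, with no additive error. The only obstruction to avoiding defects lies in $\pi_3(G)$, and this produces the constant $e_G$.

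To prove Theorem \ref{thm:epi} we replace the rough trace $a$ by the nearest point $b$ of a finite-dimensional family of regular connections. A nonlinear Poincar\'e inequality shows that this saves more energy than the interpolation costs. The \L ojasiewicz inequality is then applied at $b$.

Section \ref{sec:prel} contains preliminaries, and Section \ref{sec:tools} the interpolation lemma and the reduction. Theorem \ref{thm:epi} is proved in Section \ref{sec:epi}. In Section \ref{sec:uniq} we deduce Theorem \ref{thm:main} by the continuation argument of \cite{CP}, with a length estimate adapted to Dini moduli. Section \ref{sec:conc} proves Theorem \ref{thm:conc} by blowing up $\nu$, in the spirit of Lin's work on maps \cite{Lin1,Lin2}, and contains the examples.

\section{Preliminaries on rough connections and almost minimizers}\label{sec:prel}

We write $m=n-4$. Norms without a subscript are $L^2$ norms.

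\subsection{Gauges, traces and grids}\label{sub:gauges}
Mollifying with a locally finite partition of unity, one approximates any $L^4$ connection $A$ by smooth connections $A_j$ on the same bundle, with
\[
\|A_j-A\|_{L^4}+\|F_{A_j}-F_A\|_{L^2}\to0 .
\]
We may also allow bundles whose transition functions are only continuous and $W^{1,4}_{\rm loc}$. Indeed, such a bundle is continuously isomorphic to a smooth one. The isomorphism can be made $W^{1,4}_{\rm loc}$ by mollifying in charts, summing with a partition of unity and projecting back to $G$. Our classes are therefore invariant under bi-Lipschitz maps.

In particular, Chern--Weil theory applies. A $G$-bundle over $\Sp^4$ is trivial exactly when the numbers $\int\operatorname{tr}(F_j\wedge F_j)$ all vanish, where $F_j$ are the components of the curvature in the simple ideals of $\g$. Their least non-zero absolute value is $e_G$, and it is attained by the image of the standard $SU(2)$ instanton under a homomorphism to $G$ \cite{AHS}. So for any metric bi-Lipschitz to the round one,
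\begin{equation}\label{eq:CW}
\YM_{\Sp^4}(a)\ge e_G\quad\text{for every $L^4$ connection $a$ on a non-trivial bundle.}
\end{equation}

A closed set whose Hausdorff measure of codimension two vanishes has zero capacity. It is thus removable for bounded $W^{1,2}$ functions, and for the equation $dw=f$ with $w\in L^2$, $f\in L^1$. It follows that $d_2$ satisfies the triangle inequality. It also follows that, if $b$ is a $C^2$ connection and $w=u^*a-b\in L^2$ with $a$ of finite energy, then
\[
H_w:=d_bw+w\wedge w=u^{-1}F_au-F_b
\]
in the sense of distributions, also across the defects. Put $\M(b)=2d_b^*F_b$. On a closed manifold, whenever $w,H_w\in L^2$,
\begin{equation}\label{eq:exp}
\YM(b+w)-\YM(b)=\|H_w\|^2+\langle\M(b),w\rangle+2\langle F_b,w\wedge w\rangle .
\end{equation}
For a $W^{1,2}$ gauge transformation $g$ we write $B^g=g^{-1}dg+g^{-1}Bg$ and $w^g=(b+w)^g-b$. Then
\begin{equation}\label{eq:gauge}
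d_bg=gw^g-wg,\qquad|H_{w^g}|\le|H_w|+C|F_b||g-1| .
\end{equation}

Traces are always tangential. Let $\sigma$ be a cube or a ball, and let $\pi_\sigma$ be the radial projection onto $\partial\sigma$. A form $W\in L^2(\sigma)$ has \emph{trace} $W'\in L^2(\partial\sigma)$ if its extension beyond $\sigma$ by $\pi_\sigma^*W'$ has exterior derivative in $L^1_{\rm loc}$. Stokes' formula then holds, so forms with equal traces on a common face can be glued. By the Leibniz rule, taking traces commutes with gauge transformations that are $W^{1,2}$ on both $\sigma$ and $\partial\sigma$.

Let $Q=[-1,1]^n$. For $h\le1/2$ with $2/h$ an integer, let $K$ be the decomposition of $\partial Q$ into cubes of side $h$, together with all their faces. We place $K$ either in $\R^n$ by a translation, or on $\Sp$ by $\pi$ followed by a rotation. Given $a,b,u$ as above, $K$ is in \emph{general position} if:
\begin{itemize}
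\item the defect set meets each $k$-cell in an $\Hs^{k-4}$-null set, which is empty for $k\le4$;
\item $a$, $u$ and $w$ restrict to each cell with their original regularity, and the restrictions to faces are the traces.
\end{itemize}
This holds for almost every translation or rotation, by Eilenberg's inequality, Fubini's theorem and smooth approximation. Since $K$ has $O(h^{1-n})$ cells, for $f\ge0$ on $\Sp$ the mean over all rotations satisfies
\begin{equation}\label{eq:avg}
\operatorname{mean}\sum_{\sigma\in K}h^{n-1-\dim\sigma}\int_\sigma f\le C\int f .
\end{equation}
The same holds for translations in $\frac14Q$, with the last integral taken over $\frac54Q$.

\subsection{Almost minimizers and $\omega$-ASD connections}
We use the coordinate $t=-\log|x|$. Let $a(t)$ be the restriction of $A$ to $\{t\}\times\Sp$. With the product metric on the cylinder, put
\[
Y(t)=\YM(a(t)),\qquad R(t)=\int_{\{t\}\times\Sp}|\iota_{\partial_t}F_A|^2,\qquad\mu(t)=\varrho(e^{-t}).
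\]
For $r=e^{-t}$ we have
\begin{equation}\label{eq:theta}
\Theta(t):=r^{-m}\YM_{B_r}(A)=\int_t^\infty e^{-m(s-t)}(Y+R)(s)\,ds,\qquad\Theta'=m\Theta-Y-R .
\end{equation}
For almost every $t$, the slice $a(t)$ is a connection with defects, is the trace of $A$ from both sides, and is the limit of the slices of a fixed sequence of smooth approximations. We use only such values of $t$.

\begin{lemma}[Comparison]\label{lem:comp}
Let $A$ be a finite-energy $L^4$ connection on $B_r^*$ with $\YM(A)\le\YM(A+\xi)+\delta$ for all smooth compactly supported $\xi$. Then $\YM(A)\le\YM(A')+\delta$ for every $L^4$ connection $A'$ on $B_r^*$ that coincides with $A$ near $\partial B_r$.
\end{lemma}

\begin{proof}
We may assume that $A'$ has finite energy, and identify both bundles with the pullback of one bundle over $\Sp$. If $A'-A$ has compact support, it suffices to mollify it.

In general, shift $t$ so that $A'=A$ for $t<0$ and near $t=0$. Define $\psi(t)$ to be $t$, $2T-t$, $2(t-2T)$ and $t$ on the intervals $t\le T$, $[T,2T]$, $[2T,4T]$ and $t\ge4T$ respectively. Let $A'_T$ be the pullback by $\psi\times\mathrm{id}$ of $A'$ for $t\le2T$, and of $A$ for $t\ge2T$. This is an $L^4$ connection, and $A'_T-A$ has compact support. If $f'(s)\,ds$ and $f(s)\,ds$ are the energy distributions of $A'$ and $A$ in the variable $t$, its energy in $\{T<t<4T\}$ is at most
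\[
\int_0^Te^{-2m(T-s)}f'(s)\,ds+C\int_0^{4T}e^{-m(2T-s/2)}f(s)\,ds .
\]
This tends to $0$ by dominated convergence, so $\YM(A_T')\to\YM(A')$.
\end{proof}

So the two notions of almost minimality differ only in whether defects are allowed. In both, \eqref{eq:am} extends to competitors with trace $a(t)$ on $\partial B_r$: glue to $A$, compare in a slightly larger ball, and let its radius decrease to $r$.

\begin{lemma}[Monotonicity and radial length]\label{lem:mono}
Let $A$ be almost minimizing or freely almost minimizing with a Dini modulus, and let $J(t)=\int_t^\infty\mu^2$. Then $-(\Theta+mJ)'\ge R$. In particular $\Theta(A)$ exists and $\int^\infty R<\infty$. Moreover, for $s<t$,
\begin{equation}\label{eq:length}
d_2(a(s),a(t))\le\int_s^t\sqrt R .
\end{equation}
On a finite cylinder $I\times\Sp$ with $s\in I$, we have $d_2(A,\pi^*a(s))\le|I|^{1/2}\int_I\sqrt R$.
\end{lemma}

\begin{proof}
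Comparison with $\pi^*a(t)$ gives $\Theta\le Y/m+\mu^2$, and the first claim follows from \eqref{eq:theta}.

For the distance estimates we may assume, by approximation, that $A$ is smooth off its defects. Parallel transport in $t$ is defined on the lines which miss the defects. The other lines form a closed set of vanishing measure in codimension three, which is removable. In the resulting gauge $A$ has no $dt$ component and $\partial_ta=\iota_{\partial_t}F_A$. Integrating gives both estimates.
\end{proof}

By Fubini's theorem and this lemma, $\pi^*a_0$ is a tangent cone if and only if $d_2(a(s_i),a_0)\to0$ for some $s_i\to\infty$. Also, convergence on one annulus implies convergence on every annulus.

\begin{proof}[Proof of Corollary \ref{cor:asd}]
The operator $S\xi=\xi+*(\xi\wedge\omega(0))$ is symmetric and non-negative, so $\langle\xi,S\xi\rangle\le C|S\xi|^2$. Compactly supported perturbations do not change $\int\operatorname{tr}(F\wedge F)\wedge\omega(0)$. For such a perturbation $A'$ of any finite-energy $L^4$ connection $A$, we thus have
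\begin{equation}\label{eq:cal}
\YM_{B_r}(A)-\YM_{B_r}(A')=\int_{B_r}\big(\langle F_A,SF_A\rangle-\langle F_{A'},SF_{A'}\rangle\big)\le C\int_{B_r}|SF_A|^2 .
\end{equation}
The $\omega$-ASD equation gives $|SF_A|\le C\varrho(r)|F_A|$ in $B_r$. By Lemma \ref{lem:comp} and comparison with cones, $\Theta\le Y/m+C\mu^2\Theta$. Hence $\Theta'\le C\mu^2\Theta$, and $\Theta$ is bounded. The right side of \eqref{eq:cal} is therefore at most $C\varrho(r)^2r^m$. The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\section{A Luckhaus type lemma and the Lyapunov--Schmidt reduction}\label{sec:tools}

\subsection{Interpolation with linear estimates}
We use the following form of Uhlenbeck's theorem. For $k=2,3$, a connection over $\Sp^k$ with $\|F\|$ small has a global trivialization in which its form $\alpha$ satisfies
\begin{equation}\label{eq:uhl}
d^*\alpha=0,\qquad\|\alpha\|_{W^{1,2}}\le C\|F\| .
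\end{equation}
For smooth connections this follows from weak compactness \cite{Uhl} and the Coulomb slice theorem \cite[Theorem 8.1]{Weh}, because $\Sp^k$ is simply connected. It passes to $L^4$ connections by approximation, since the trivializations stay bounded in $W^{1,4}$.

\begin{lemma}\label{lem:low}
Let $1\le k\le3$. There are $\eps_0,C>0$ with the following property. Let $b,W$ be $\g$-valued one-forms on $\Sp^k$ such that $b+W$ is gauge equivalent to an $L^4$ connection on some bundle, and
\[
\|b\|_{L^\infty}+\|F_b\|_{L^\infty}+\|W\|+\|H_W\|\le\eps_0 .
\]
Then there is $g\in W^{1,2}(\Sp^k,G)$ with $\|W^g\|_{L^4}+\|g-1\|_{W^{1,2}}\le C(\|W\|+\|H_W\|)$.
\end{lemma}

\begin{proof}
If $k=1$, parametrize the circle by $s\in[0,1]$ and solve $W^{g_0}=0$, $g_0(0)=1$. Then $|g_0-1|\le C\|W\|_{L^1}$, so $g_0(1)=e^X$ with $|X|\le C\|W\|_{L^1}$. Take $g=g_0e^{-sX}$.

If $k=2,3$, choose $g_1,g_2$ so that $\alpha=(b+W)^{g_1}$ and $\beta=b^{g_2}$ satisfy \eqref{eq:uhl}. Let $q=g_2^{-1}g_1$. After multiplying $g_1$ on the right by a constant, the Poincar\'e inequality gives $\|q-1\|_{W^{1,2}}\le C\|dq\|$. We have
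\[
dq=q(\alpha-\beta)+[q-1,\beta]-g_2^{-1}Wg_2\,q .
\]
Since $W^{1,2}\subset L^4$ and $\|\beta\|_{L^4}\le C\eps_0$, the commutator can be absorbed, and
\[
\|q-1\|_{W^{1,2}}\le C(\|\alpha-\beta\|+\|W\|).
\]
The form $\alpha-\beta$ is co-closed, and $\alpha,\beta$ are small in $L^4$. The Hodge estimate and \eqref{eq:gauge} therefore give
\[
\|\alpha-\beta\|_{W^{1,2}}\le C\|F_\alpha-F_\beta\|\le C\|H_W\|+C\eps_0\|q-1\| .
\]
For small $\eps_0$, both left sides are at most $C(\|W\|+\|H_W\|)$. Take $g=g_1g_2^{-1}$. Then $|W^g|=|\alpha-\beta|$ and $|g-1|=|q-1|$, and \eqref{eq:gauge} bounds $dg$.
\end{proof}

Let $\mathcal C=\partial Q\times[0,h]$, with \emph{outer face} $\partial Q\times\{0\}$ and \emph{inner face} $\partial Q\times\{h\}$. For $\sigma\in K$ let $\hat\sigma=\sigma\times[0,h]$. Let $b$ be a connection on a bundle $P\to\mathcal C$, obtained by pulling back a $C^2$ connection by a continuous map that is smooth on each $\hat\sigma$. Assume that $|b|+|F_b|\le M$ in some trivialization over each $\hat\sigma$.

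On the outer face, let $a$ be a connection with defects on a bundle $P_a$, and let $w=u^*a-b$. Assume that $K$ is in general position. For a $k$-cell $\sigma$ put
\[
D_\sigma=h^{4-k}\int_\sigma\big(|H_w|^2+h^{-2}|w|^2\big).
\]

\begin{lemma}[Luckhaus type lemma]\label{lem:luck}
There are $\eps_1,C>0$, depending only on $n$ and $G$, with the following property. Suppose that $Mh\le\eps_1$, and that $D_\sigma\le\eps_1$ whenever $\dim\sigma\le3$. Then there is a form $W$ on $\mathcal C$, with outer trace $w$ and inner trace $0$, such that
\begin{equation}\label{eq:luck}
\int_{\mathcal C}\big(|H_W|^2+h^{-2}|W|^2\big)\le Ch^{n-4}\sum_{\sigma\in K}D_\sigma .
\end{equation}
There is also a continuous isomorphism $U_0$ over the $3$-skeleton of $K$, from $P_a$ to the restriction of $P$ to the inner face, and the following hold.
\begin{enumerate}[(i)]
\item $b+W$ is gauge equivalent to a connection with defects whose traces are $a$ and $b$.
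\item Suppose that $a$ has no defects and that $U_0$ extends continuously over every $4$-cell. Then $U_0$ has a $W^{1,4}$ extension to $\partial Q$ such that $b+W$ is gauge equivalent to an $L^4$ connection with traces $a$ and $U_0^*b$.
\item $U_0$ extends continuously over a $4$-cell $\sigma$ if
\[
\|H_w\|_{L^2(\sigma)}+C\Big(\sum_{\sigma'\subset\partial\sigma}D_{\sigma'}\Big)^{1/2}+CMh<\sqrt{e_G}.
\]
In particular it does so if $D_\sigma\le\eps_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define $B=b+W$ on the prisms $\hat\sigma$ by induction on $k=\dim\sigma$. Each prism is scaled to unit size, so that $|b|+|F_b|\le\eps_1$. We shall arrange that
\begin{equation}\label{eq:step}
\|W\|_{L^2(\hat\sigma)}+\|H_W\|_{L^2(\hat\sigma)}\le C\big(\|W\|_{L^2(\partial\hat\sigma)}+\|H_W\|_{L^2(\partial\hat\sigma)}\big).
\end{equation}
By induction the square of the left side is at most $C\sum_{\sigma'\subseteq\sigma}D_{\sigma'}$. Summing over the top cells and scaling back gives \eqref{eq:luck}.

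The form $W$ is only in $L^2$. To keep track of regularity we also construct an isomorphism $U$ from the pullback of $P_a$ to $P$. It is $W^{1,2}$ on each cell, equals $u^{-1}$ on the outer face, and satisfies $B^U\in L^4$ on each cell. Its restriction to the inner face is $U_0$. There $B=b$, so $U_0$ is $W^{1,4}$ on each cell, and hence continuous on the $3$-skeleton. For $k=0$ take $W=0$ and $U$ constant.

\emph{Step 1: $1\le k\le3$.} Let $\Gamma$ be the union of the outer and lateral faces of $\hat\sigma$. We know that $B^U\in L^4(\Gamma)$, and $B=b$ on the remaining face. So on $\partial\hat\sigma$, which is bi-Lipschitz to $\Sp^k$, the connection $B$ is gauge equivalent to an $L^4$ connection on the bundle with clutching function $U_0|_{\partial\sigma}$. For small $\eps_1$, Lemma \ref{lem:low} applies and gives $g$.

Let $\chi$ be a cutoff which vanishes near the center of $\hat\sigma$ and equals $1$ near its boundary. Extend $g$ by $\hat g=g\circ\pi_{\hat\sigma}$ if $k\ge2$, and by $\hat g=\exp(\chi\,(\log g)\circ\pi_{\hat\sigma})$ if $k=1$. In both cases $\|\hat g-1\|_{W^{1,2}}\le C\|g-1\|_{W^{1,2}}$. Define $B$ on $\hat\sigma$ by
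\[
B^{\hat g}=b+\chi\,\pi_{\hat\sigma}^*(W^g).
\]
It has the required trace. On $\partial\hat\sigma$ we have $dW^g=H_{W^g}-[b\wedge W^g]-W^g\wedge W^g$. By Lemma \ref{lem:low} and \eqref{eq:gauge}, both $\|W^g\|_{L^4}$ and $\|dW^g\|$ are bounded by the right side of \eqref{eq:step}, which is small. Applying \eqref{eq:gauge} once more, to $\hat g$, gives \eqref{eq:step}.

The map $q=g^{-1}U$ lies in $W^{1,4}(\Gamma)$, because $dq=qB^U-B^gq$. Let $\mathsf p:\hat\sigma\to\Gamma$ be the central projection from a point on the axis of the prism beyond its inner face. It is the identity on $\Gamma$, and is bi-Lipschitz from the inner face onto $\Gamma$. So $q\circ\mathsf p$ is $W^{1,4}$ on $\hat\sigma$ and on the inner face. Set $U=\hat g\,(q\circ\mathsf p)$.

\emph{Step 2: $k\ge4$.} In the given trivialization set $W=\pi_{\hat\sigma}^*(W|_{\partial\hat\sigma})$, and let $Z=b-\pi_{\hat\sigma}^*b$. If $\rho$ is the distance to the center, then $|Z|\le C/\rho$ and
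\[
H_W=\pi_{\hat\sigma}^*(H_W|_{\partial\hat\sigma})+[Z\wedge W].
\]
Since $\rho^{-4}$ is integrable in dimension $k+1\ge5$, \eqref{eq:step} follows. If $V$ is a gauge on an open subset of $\partial\hat\sigma$ and $\hat V=V\circ\pi_{\hat\sigma}$, then
\begin{equation}\label{eq:chart}
B^{\hat V}=\pi_{\hat\sigma}^*(B^V)+\hat V^{-1}Z\hat V .
\end{equation}

\emph{Step 3: proof of (i).} After Step 1, $B$ is defined on the two faces and on the prisms over the $3$-skeleton. Outside the defects of $a$, this complex is covered by gauges in which $B$ is locally $L^4$. Off the inner face use $U$. Off the outer face use $UU_0^{-1}$ on the prisms and the identity on the inner face. The transition function is the pullback of $U_0$, which is continuous and $W^{1,4}$.

By \eqref{eq:chart}, such an atlas pulls back at each stage of Step 2. One has to remove the center of each new prism and the cone over the previous defects. Inductively, the removed set is closed and meets each $j$-cell in an $\Hs^{j-4}$-null set. This proves (i).

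\emph{Step 4: proof of (ii) and (iii).} Under the hypotheses of (ii), we continue the construction of $U$ through Step 2. The map $U_0|_{\partial\sigma}$ has a $W^{1,4}$ extension to $\sigma$. For $k=4$, deform it to a uniformly close smooth map, which is null-homotopic by hypothesis. For $k\ge5$, extend it radially. Now $U$ is defined on all of $\partial\hat\sigma$, and we extend it by $U\circ\pi_{\hat\sigma}$. By \eqref{eq:chart}, $B^U\in L^4(\hat\sigma)$. This proves (ii).

If $U_0$ does not extend over a $4$-cell $\sigma$, the bundle over $\partial\hat\sigma\cong\Sp^4$ with clutching function $U_0|_{\partial\sigma}$ is non-trivial. Then \eqref{eq:CW} gives $\|F_b+H_W\|_{L^2(\partial\hat\sigma)}\ge\sqrt{e_G}$. Estimating the lateral faces by Step 1 proves (iii), after decreasing $\eps_1$.
\end{proof}

\subsection{A Poincar\'e inequality modulo gauge}
From now on $a_0$ is a smooth connection on $P\to\Sp$.

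\begin{lemma}\label{lem:poin}
For every $\delta>0$ there are $\eta_\delta,C_\delta>0$ with the following property. Let $b$ be a $C^2$ connection with $\|b-a_0\|_{C^1}\le1$, let $a$ be a connection with defects on $\Sp$, and let $w=u^*a-b$ satisfy $\|w\|+\|H_w\|\le\eta_\delta$. Then
\[
d_2(a,b)\le\delta\big(\|w\|+\|H_w\|\big)+C_\delta\|w\|_{L^1}.
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $a$ is smooth off its defects. Place $K$ on $\Sp$ in general position, so that the bound in \eqref{eq:avg} holds for $f=|w|$, $|w|^2$ and $|H_w|^2$. Scale each cell to unit size, and trivialize $P$ over it so that $|b|+|F_b|\le Ch^2$. We construct a gauge transformation $g$ skeleton by skeleton.

Take $g=1$ at the vertices. On an edge $\sigma$, the case $k=1$ in the proof of Lemma \ref{lem:low} gives $g$ with $|w^g|+|g-1|\le C\|w\|_{L^1(\sigma)}$.

Let $\dim\sigma\ge2$. We first choose a radial gauge by averaging over its center, a device also used in \cite{TT}. For almost every $c$ in the concentric cube $\frac12\sigma$, define $v$ by $v(c)=1$ and $\iota_{x-c}w^v=0$. The isomorphism $uv$ is given by parallel transport, so it is $C^1$ outside the shadow of the defects, a removable set. Integrating along segments and using \eqref{eq:gauge},
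\[
|v(x)-1|\le C\int_{[c,x]}|w|,\qquad|w^v(x)|\le C\int_{[c,x]}|H_{w^v}|\le C\int_{[c,x]}\big(|H_w|+h^2|w|\big).
\]
For $f\ge0$, the integral of $f((1-s)c+sx)$ over $c\in\frac12\sigma$, $s\in[0,1]$ and $x\in\sigma$ is at most $C\int_\sigma f$. The same holds with $x\in\partial\sigma$. To see this, integrate first in $c$ when $s\le1/2$, and first in $x$, respectively $(s,x)$, when $s\ge1/2$. So there is a center $c$ for which
\[
\|v-1\|\le C\|w\|_{L^2(\sigma)},\qquad\|w^v\|\le C\big(\|H_w\|_{L^2(\sigma)}+h^2\|w\|_{L^2(\sigma)}\big),
\]
where the norms on the left may be taken on either $\sigma$ or $\partial\sigma$.

On $\partial\sigma$ let $q=v^{-1}g$. Then $|dq|\le|w^g|+|w^v|+Ch^2|q-1|$. We extend $q$ to $\hat q$ on $\sigma$ with $\|d\hat q\|\le C\|dq\|$ and $\|\hat q-1\|\le C\|q-1\|$. If $\dim\sigma\ge3$, use the radial extension. If $\dim\sigma=2$, then $q$ is uniformly close to $1$ once $\eta_\delta$ is small in terms of $h$, and we interpolate radially between $\log q$ and its mean. Setting $g=v\hat q$, we obtain
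\begin{align*}
\|g-1\|_{L^2(\sigma)}&\le C\big(\|g-1\|_{L^2(\partial\sigma)}+\|w\|_{L^2(\sigma)}\big),\\
\|w^g\|_{L^2(\sigma)}&\le C\big(\|w^g\|_{L^2(\partial\sigma)}+\|H_w\|_{L^2(\sigma)}+h^2\|w\|_{L^2(\sigma)}+h^2\|g-1\|_{L^2(\partial\sigma)}\big).
\end{align*}
Summing over the cells and scaling back gives $\|w^g\|\le Ch\|H_w\|+Ch^2\|w\|+C_h\|w\|_{L^1}$ on $\Sp$. Choose $Ch\le\delta$.
\end{proof}

\begin{remark}\label{rem:uhl}
Let $A$ be as in Lemma \ref{lem:mono}. Suppose that $A_{r_i}\to\pi^*a_0$ smoothly modulo gauge outside a closed set $S$ of locally finite $\Hs^{n-4}$ measure. Then $\pi^*a_0$ is a tangent cone in our sense.

Indeed, fix $h$. By Fatou's lemma there are a sphere of radius in $(1,2)$, a position of $K$ on it, and a subsequence, such that the $2$-skeleton misses $S$ and the sums in \eqref{eq:avg} for $f=|F_{A_{r_i}}|^2$ are bounded independently of $h$. On the $2$-skeleton there are gauges in which the difference from $a_0$ tends to zero. Extend them over the higher cells as above, using only $|H_{w^v}|\le|F_a|+|F_b|$ and $|q-1|\le C$. No smallness is needed for these cells. This gives $d_2\le Ch+o(1)$ on that sphere, and $h$ is arbitrary.
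\end{remark}

\subsection{The reduction}
Assume now that $a_0$ is Yang--Mills. The linearization $L$ of $\M$ at $a_0$ is $2d_{a_0}^*d_{a_0}$ plus a term of order zero. On $\ker d_{a_0}^*$ it is self-adjoint, bounded below and has compact resolvent, with smooth eigenforms \cite[Remark 3.3]{CP}.

For $\Lambda>0$ let $V$ be the span of the eigenforms with eigenvalue at most $\Lambda$. Let $\Pi$ be the orthogonal projection onto the closed span of the others. Thus $1-\Pi$ projects onto $V\oplus\operatorname{im}d_{a_0}$. We reduce to $V$, and not only to $\ker L$ as in \cite{Simon,CP}.

\begin{lemma}\label{lem:LS}
There are a closed ball $\mathcal V\subset V$ about $0$ and an analytic family of $C^{2,1/2}$ connections $b_\zeta=a_0+\zeta+\Upsilon(\zeta)$, $\zeta\in\mathcal V$, with $\Upsilon=\Pi\Upsilon=O(|\zeta|^2)$, such that:
\begin{enumerate}[(i)]
\item $\Pi\M(b_\zeta)=0$, and the component $\M_V$ of $\M(b_\zeta)$ in $V$ satisfies
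\[
\|\M(b_\zeta)-\M_V\|\le C_\Lambda|\zeta|\,\|\M(b_\zeta)\|;
\]
\item $|\YM(b_\zeta)-\YM(a_0)|^{1+\gamma}\le C_\Lambda\|\M(b_\zeta)\|^2$ for some $\gamma\in[0,1)$, with $\gamma=0$ if $a_0$ is integrable;
\item $d_2(b_\zeta,a_0)>0$ for $\zeta\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $L$ is invertible on the range of $\Pi$, so the analytic implicit function theorem solves $\Pi\M(b_\zeta)=0$. Write $\M(b_\zeta)=\M_V+d_{a_0}\xi$ with $\xi\perp\ker d_{a_0}$. By gauge invariance $\M(b_\zeta)\perp d_{b_\zeta}\xi$. Hence
\[
\|d_{a_0}\xi\|^2=-\langle\M(b_\zeta),[b_\zeta-a_0,\xi]\rangle\le C_\Lambda|\zeta|\,\|\M(b_\zeta)\|\,\|d_{a_0}\xi\| ,
\]
which proves (i).

The function $f(\zeta)=\YM(b_\zeta)-\YM(a_0)$ is analytic, and $|\nabla f|\le C\|\M(b_\zeta)\|$. So (ii) follows from the \L ojasiewicz inequality $|f|^{1+\gamma}\le C|\nabla f|^2$ near $0$ \cite{Loj}. If $a_0$ is integrable, the critical points near $0$ form a manifold tangent to $\ker L$ \cite[Lemma 1]{AS}. Then $f$ is Morse--Bott, and $\gamma=0$ is allowed.

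If $d_2(b_\zeta,a_0)=0$, weak compactness in $W^{1,2}$ gives $g$ with $d_{a_0}g=g\beta$, where $\beta=b_\zeta-a_0$. Let $g_0$ be the projection of $g$ onto the parallel endomorphisms. Since $d_{a_0}^*\beta=0$,
\[
\|d_{a_0}g\|^2=\langle d_{a_0}^*(g\beta),g-g_0\rangle\le C\|\beta\|_{L^\infty}\|d_{a_0}g\|^2 .
\]
For small $\mathcal V$ this forces $\beta=0$, and so $\zeta=0$.
\end{proof}

\section{Proof of the log-epiperimetric inequality}\label{sec:epi}

We choose first a small $h$, then a large $\Lambda$, and finally a small $\eta$. The constants $c,C$ depend on none of these. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\eta$, uniformly in $a$, for fixed $h$ and $\Lambda$.

\emph{Step 1: the nearest regular connection.} By the direct method, choose $\zeta\in\mathcal V$ and a gauge $u$ minimizing $\|u^*a-b_\zeta\|$. Put
\[
b=b_\zeta,\qquad w=u^*a-b,\qquad H=H_w .
\]
Then $\|w\|=d_2(a,b)<\eta$ and $d_2(b,a_0)<2\eta$. Lemma \ref{lem:LS}(iii) gives $\zeta=o(1)$. By \eqref{eq:exp} and the energy bound, $\|H\|=o(1)$.

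Varying $u$ gives $d_b^*w=0$. Varying $\zeta$ shows that $w$ is orthogonal to $\zeta'+D\Upsilon(\zeta)\zeta'$ for all $\zeta'\in V$. Since $b\to a_0$ and $D\Upsilon(0)=0$, it follows that
\begin{equation}\label{eq:orth}
\|w-\Pi w\|\le o(1)\|w\|,\qquad|\langle\M(b),w\rangle|\le o(1)\|\M(b)\|\,\|w\| .
\end{equation}
The second estimate uses $\Pi\M(b)=0$.

\emph{Step 2: for suitable $\Lambda$ and $\eta$,}
\begin{equation}\label{eq:small}
\|w\|\le h\|H\| .
\end{equation}
For every $\delta'>0$ there are $\Lambda$ and $C'$ such that all one-forms $\xi$ satisfy
\begin{equation}\label{eq:ehr}
\|\xi\|_{L^1}\le\delta'\big(\|\xi\|+\|d_{a_0}\xi\|_{L^1}+\|d_{a_0}^*\xi\|_{L^1}\big)+C'\|\xi-\Pi\xi\| .
\end{equation}
Otherwise, take $\Lambda=C'=j$ and a counterexample $\xi_j$ with $\|\xi_j\|_{L^1}=1$. The sequence is bounded in $L^2$. It is precompact in $L^1$, because a parametrix of $d_{a_0}+d_{a_0}^*$ is compact on $L^1$. Its limit is orthogonal to $\operatorname{im}d_{a_0}$ and to every eigenform of $L$, so it vanishes. This is a contradiction.

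We have $d_bw=H-w\wedge w$, $d_b^*w=0$ and $\|w\|\le1$. So for $\xi=w$ the bracket in \eqref{eq:ehr} is at most $C(\|w\|+\|H\|)$. Combining Lemma \ref{lem:poin}, \eqref{eq:orth} and \eqref{eq:ehr},
\[
\|w\|=d_2(a,b)\le\big(\delta+CC_\delta\delta'+o(1)\big)\big(\|w\|+\|H\|\big).
\]
Take $\delta=h/8$ and $CC_\delta\delta'=h/8$. This fixes $\Lambda$ and proves \eqref{eq:small}.

\emph{Step 3: a direction of descent at $b$.} Fix $c_0$ such that $\langle(L+c_0)p,p\rangle\ge\|p\|^2+\|d_{a_0}p\|^2$ for all smooth $p$. Let
\[
p=(L+c_0)^{-1}\M_V\in V,\qquad N^2=\|p\|^2+\|d_{a_0}p\|^2 .
\]
All norms on $V$ are equivalent. By Lemma \ref{lem:LS}(i), $\|p\|_{C^2}+\|\M(b)\|\le C_\Lambda N=o(1)$. Replacing $a_0$ by $b$, or $\M_V$ by $\M(b)$, therefore produces errors of size $o(1)N$. For small $\eta$ we obtain
\begin{equation}\label{eq:p}
\langle\M(b),p\rangle\ge\tfrac12N^2,\qquad\M(b)=2d_b^*d_bp+\Psi,\qquad\|d_bp\|+\|\Psi\|\le CN,
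\end{equation}
and also $|p|+|d_bp|\le1$. It matters that $C$ is independent of $\Lambda$.

For any form $W$ on $\Sp$ with $W,H_W\in L^2$, we have
\[
\langle\M(b),W\rangle=2\langle d_bp,H_W-W\wedge W\rangle+\langle\Psi,W\rangle .
\]
Hence \eqref{eq:exp} gives
\begin{equation}\label{eq:upper}
|\YM(b+W)-\YM(b)|\le C\big(\|H_W\|^2+\|W\|^2+N^2\big).
\end{equation}
On the other hand, \eqref{eq:exp}, \eqref{eq:orth} and \eqref{eq:small} give
\begin{equation}\label{eq:gain}
\YM(a)-\YM(b)\ge(1-Ch^2)\|H\|^2-o(1)N\|H\| .
\end{equation}

\emph{Step 4: the competitor.} By \eqref{eq:avg} and \eqref{eq:small}, we can place $K$ on $\Sp$ in general position with
\[
h^{n-4}\sum_\sigma D_\sigma\le Ch\|H\|^2 .
\]
For small $\eta$, every $D_\sigma$ is at most $\eps_1$. Define $\hat A=b+W$ on $[0,\infty)\times\Sp$ as follows. On $[0,h]\times\Sp$, let $W$ be given by Lemma \ref{lem:luck}. For $t\ge h$, let $W=-\lambda\chi(t)p$, where $0<\lambda<1$ and $\chi$ increases smoothly from $0$ on $t\le1$ to $1$ on $t\ge2$.

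By Lemma \ref{lem:luck}(i), $\hat A$ is, up to gauge, a connection with defects whose trace is $a$. If $a$ has no defects, use (ii) and (iii) of that lemma and extend $U_0$ constantly in $t$ for $t\ge h$. Then $\hat A$ becomes an $L^4$ connection.

The quantity $\YM_{B_1}(\hat A)-m^{-1}\YM(b)$ equals
\[
\int_0^\infty e^{-mt}\Big(\int_{\{t\}\times\Sp}|F_{\hat A}|^2-\YM(b)\Big)dt .
\]
Apply \eqref{eq:upper} on almost every slice with $t<h$, and note that $\iota_{\partial_t}F_{\hat A}=\iota_{\partial_t}H_W$. By \eqref{eq:luck}, the interval $[0,h]$ contributes at most $Ch(\|H\|^2+N^2)$. By \eqref{eq:exp} and \eqref{eq:p}, the rest contributes at most $(-c\lambda+C\lambda^2)N^2$. Fix $\lambda$ small, and then $h$ small. With \eqref{eq:gain} we get
\begin{equation}\label{eq:final}
\YM_{B_1}(\hat A)\le\YM_{B_1}(\pi^*a)-c\big(\|H\|^2+N^2\big).
\end{equation}

Finally, \eqref{eq:upper} and \eqref{eq:small} give $m|z|\le|\YM(b)-\YM(a_0)|+C(\|H\|^2+N^2)$. By Lemma \ref{lem:LS}(ii),
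\[
|z|^{1+\gamma}\le C_\Lambda\big(\|H\|^2+N^2\big).
\]
Together with \eqref{eq:final}, this proves Theorem \ref{thm:epi}.\qed

\section{Proof of the uniqueness of tangent cones}\label{sec:uniq}

We use Theorem \ref{thm:conc}, whose proof in Section \ref{sec:conc} is independent of this section. Under either hypothesis of Theorem \ref{thm:main} it gives $\nu=0$. So $\Theta(A)=\Theta(\varphi)$, and $a_0$ is Yang--Mills. Enlarging $\varrho$, we may assume that $\mu>0$. The function $\mu$ is non-increasing and integrable. Put
\[
e(t)=\Theta(t)-\Theta(\varphi),\qquad z(t)=Y(t)/m-\Theta(\varphi).
\]
Then $e\to0$, and $e\ge-mJ$ by Lemma \ref{lem:mono}. By \eqref{eq:theta},
\[
-e'=m(z-e)+R .
\]

\emph{Step 1: the differential inequality.} Let $\eta\le1$, $\eps$ and $\gamma$ be given by Theorem \ref{thm:epi}. Take $s$ so large that $e\le\eta/2m$ and $\mu\le1$ on $(s,\infty)$. Consider an interval $(s,T)$ on which $d_2(a(t),a_0)<\eta$ almost everywhere.

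Where $mz>\eta$, we have $z-e\ge\eta/2m\ge e_+^{1+\gamma}$. Elsewhere, Theorem \ref{thm:epi} and almost minimality give $e\le z-\eps|z|^{1+\gamma}+\mu^2$, and in particular $e_+\le|z|+\mu^2$. In both cases $z-e\ge c\,e_+^{1+\gamma}-C\mu^2$. Let $E=e+C_*J$, with $C_*\ge2m$ large. Then $E>0$, $|e|\le E$, $E\to0$, and
\begin{equation}\label{eq:ode}
-E'\ge R+c\,e_+^{1+\gamma}+\mu^2\qquad\text{on }(s,T).
\end{equation}

\emph{Step 2: the length estimate.} Define $\psi$ by $\psi(J(t))=\mu(t)$. This function is non-decreasing, and since $J'=-\mu^2$,
\[
\int_0^{J(s)}\frac{d\tau}{\psi(\tau)}=\int_s^\infty\mu .
\]
We write $\sqrt R\le(-E')/\sqrt{-E'}$ and bound the denominator by \eqref{eq:ode}. Where $e\ge C_*J$, we have $e\ge E/2$, so $\sqrt{-E'}\ge cE^{(1+\gamma)/2}$. Elsewhere $E/2C_*\le J\le J(s)$, so $\sqrt{-E'}\ge\mu\ge\psi(E/2C_*)$. Using $E$ as the variable of integration on each of these two sets gives
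\begin{equation}\label{eq:ell}
\int_s^T\sqrt R\le\ell(s):=CE(s)^{(1-\gamma)/2}+2C_*\int_s^\infty\mu .
\end{equation}
Note that $\ell(s)\to0$ as $s\to\infty$.

\emph{Step 3: continuation.} There are $s_i\to\infty$ with $d_2(a(s_i),a_0)\to0$. Choose $s=s_i$ with $d_2(a(s),a_0)+\ell(s)<\eta$. Let $T$ be the supremum of the times $t$ for which $d_2(a(s),a_0)+\int_s^t\sqrt R<\eta$. By \eqref{eq:length}, Steps 1 and 2 apply on $(s,T)$, and \eqref{eq:ell} forces $T=\infty$. So \eqref{eq:ode} holds for almost all large $t$. Applying \eqref{eq:length} between $t$ and $s_j$, and letting $j\to\infty$, we find
\[
d_2(a(t),a_0)\le\int_t^\infty\sqrt R\le\ell(t).
\]

\emph{Step 4: conclusion.} Fix an annulus $\Omega$, and let $r=e^{-t}$. By Lemma \ref{lem:mono} there are $t_0=t_0(\Omega)$ and gauges $u_r$ such that $w_r=u_r^*A_r-\varphi$ satisfies $\|w_r\|_{L^2(\Omega)}\le C\ell(t-t_0)$. Apply \eqref{eq:exp} on almost every sphere, with $\M(a_0)=0$. This gives
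\[
\|H_{w_r}\|_{L^2(\Omega)}^2\le\YM_\Omega(A_r)-\YM_\Omega(\varphi)+C\|w_r\|_{L^2(\Omega)}^2\le CE(t-t_0)+C\ell(t-t_0)^2 ,
\]
which proves \eqref{eq:conv}.

Suppose that some rescalings converge in other gauges to $\varphi'$, even weakly in $L^2$ on an open set. The transition gauges are then locally bounded in $W^{1,2}$. A weak limit of them identifies $\varphi'$ with $\varphi$.

Finally, if $\varrho(r)\le Cr^\alpha$, take $\mu=Ce^{-\alpha t}$. Then $J=\mu^2/2\alpha$, so \eqref{eq:ode} gives $-E'\ge cE^{1+\gamma}$. Hence $E\le Ct^{-1/\gamma}$ if $\gamma>0$, and $E\le Ce^{-ct}$ if $\gamma=0$. The stated rates follow, and Theorem \ref{thm:main} is proved.\qed

\section{Non-concentration below the instanton threshold}\label{sec:conc}

\subsection{Proof of Theorem \ref{thm:conc}}
Write $A_i=A_{r_i}$ and $\Delta=\Theta(A)-\Theta(\varphi)$. On every fixed ball, $A_i$ is minimizing in its class up to an error tending to zero. By Lemma \ref{lem:mono}, there are gauges $u_i$ on annuli exhausting $\R^n\smallsetminus\{0\}$ with $w_i=u_i^*A_i-\varphi\to0$ in $L^2_{\rm loc}$.

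The forms $H_i=d_\varphi w_i+w_i\wedge w_i$ are bounded in $L^2_{\rm loc}$ and tend to zero as distributions, hence weakly. Pass to a subsequence with $|H_i|^2dx\rightharpoonup\nu$ on $\R^n\smallsetminus\{0\}$. Then $|F_{A_i}|^2dx\rightharpoonup|F_\varphi|^2dx+\nu$. Since $\YM_{B_r}(A_i)\to\Theta(A)r^m$ for all $r$, no mass is lost at the origin, and
\begin{equation}\label{eq:numass}
\nu(B_r)=\Delta r^m .
\end{equation}

\emph{Step 1: the cone is Yang--Mills.} Let $\xi$ be smooth with compact support in $\R^n\smallsetminus\{0\}$. The connection $A_i+u_i\xi u_i^{-1}$ is an allowed competitor, by Lemma \ref{lem:comp} in the case without defects. In the gauge $u_i$ its curvature is $F_{\varphi+\xi}+H_i+[w_i\wedge\xi]$. In the difference of the energies the terms $|H_i|^2$ cancel. In the limit we get $\int(|F_{\varphi+\xi}|^2-|F_\varphi|^2)\ge0$. So $\varphi$ and $a_0$ are Yang--Mills.

\emph{Step 2: monotonicity and the upper bound.} Let $X$ be a smooth vector field with compact support in $\R^n\smallsetminus\{0\}$, and let $\Phi_s$ be its flow. Uniformly in $i$, pulling back $A_i$ by $\Phi_s$ changes its energy by
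\[
s\int\Big(2\sum_{j,k}\langle\iota_jF_{A_i},\iota_kF_{A_i}\rangle\partial_jX^k-|F_{A_i}|^2\operatorname{div}X\Big)+O(s^2).
\]
By almost minimality the integral tends to zero. The same integral vanishes for the smooth Yang--Mills connection $\varphi$. After a further subsequence, $\langle\iota_jH_i,\iota_kH_i\rangle\,dx$ converges to a non-negative matrix of measures $S_{jk}$ with trace $2\nu$. Hence
\[
\int\operatorname{div}X\,d\nu=2\sum_{j,k}\int\partial_jX^k\,dS_{jk}.
\]
If $n\ge6$, this holds for all compactly supported $X$. Indeed, by \eqref{eq:numass}, cutting off in $B_\delta$ costs $O(\delta^{n-5})$.

Take $X=\chi(\rho)(x-x_0)$, with $\rho=|x-x_0|$ and $\chi'\le0$. This gives $\int(m\chi+\rho\chi')\,d\nu\le0$. So $r^{-m}\nu(B_r(x_0))$ is non-decreasing for $r<|x_0|$, and for all $r$ if $n\ge6$. In particular the $m$-dimensional density $\theta(x_0)$ of $\nu$ exists for $x_0\ne0$.

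If $n\ge6$, letting $r\to\infty$ gives $\kappa_n\theta\le\Delta$. If $n=5$, then \eqref{eq:numass} gives $\nu(B_r(x_0))\le2\Delta r$, so $\theta\le\Delta$.

\emph{Step 3: comparison on a cube.} Rescale a small cube about $x_0\ne0$ to $2Q$, so that $|\varphi|+|F_\varphi|\le1$ there in some trivialization. Let $Q'$ be a translate of $Q$ by a vector in $\frac14Q$, with $K$ in general position. We identify $\mathcal C$ with a collar inside $Q'$ by the translate of $(x,s)\mapsto(1-s)x$.

Suppose that Lemma \ref{lem:luck} applies with $b=\varphi$ and $w=w_i$. If defects are not allowed, suppose also that $U_0$ extends over all $4$-cells. Extend $W$ by zero inside the collar. Then $\varphi+W$ gives an allowed competitor for $A_i$. In the case without defects we extend $U_0$ radially, and this extension is $W^{1,4}$ because $n\ge5$.

The form $W-w_i$ has zero trace on $\partial Q'$, so $\int_{Q'}\langle F_\varphi,d_\varphi(W-w_i)\rangle=0$. Expanding both energies and using \eqref{eq:luck}, we obtain, as $i\to\infty$,
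\begin{equation}\label{eq:cube}
\int_{Q'}|H_i|^2\le\int_{Q'}\big(|H_W|^2+C|W|^2\big)+o(1)\le Ch^m\sum_\sigma D_\sigma+o(1).
\end{equation}

\emph{Step 4: rectifiability.} By \eqref{eq:avg} for translations, we can choose $Q'$, depending on $i$, with
\[
h^m\sum_\sigma D_\sigma\le Ch\,\nu(2Q)+o(1).
\]
If $\nu(2Q)\le\eps_2$, with $\eps_2$ small in terms of $h$, all $D_\sigma$ are eventually at most $\eps_1$. Then \eqref{eq:cube} gives $\nu(\frac12Q)\le Ch\,\nu(2Q)$. Fix $h$ with $Ch\le4^{-n-1}$. In the original scale, for small $r$,
\[
\nu(x_0+2rQ)\le\eps_2r^m\quad\Longrightarrow\quad\nu(x_0+\tfrac r2Q)\le4^{-n-1}\nu(x_0+2rQ).
\]
If $\theta(x_0)=0$, this can be iterated, and $\nu(B_r(x_0))=O(r^{n+1})$. The set of such points is $\nu$-null.

Thus the density of $\nu$ exists and is positive and finite $\nu$-almost everywhere. By Preiss's theorem \cite{Preiss}, such a measure is $m$-rectifiable.

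\emph{Step 5: the lower bound.} At $\nu$-almost every $x_0$, the rescalings of $\nu$ converge to $\theta\Hs^m$ on an $m$-plane $T$, with $\theta=\theta(x_0)>0$. Suppose that $\theta<e_G$, or that defects are allowed. We derive a contradiction.

Rescale $A_i$ about $x_0$ by factors tending to zero sufficiently slowly, and rotate. Keeping the notation, we obtain $T=\R^m\times\{0\}$ and, on $2Q$,
\[
\|w_i\|\to0,\qquad|H_i|^2dx\rightharpoonup\theta\Hs^m|_T .
\]
The comparison errors still tend to zero, and so do the bounds $M$ for the rescalings of $\varphi$.

Fix $h$ with $2/h$ odd, so that all coordinates of vertices of $K$ are odd multiples of $h/2$. Translate $K$ by $\tau$, chosen uniformly in $\frac h4Q$. Among the cells of dimension at most $4$, all stay at distance at least $h/4$ from $T$, except
\[
\sigma_y=\{y\}\times[-h/2,h/2]^4,\qquad y\text{ a vertex of the grid on }\partial[-1,1]^m .
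\]
Call the other cells of dimension at most $4$ \emph{far}, and fix one vertex $y_0$. As $i\to\infty$, Fubini's theorem gives three facts about means over $\tau$:
\begin{itemize}
\item the mean of $D_\sigma$ tends to $0$ for every far cell;
\item the mean of $\int_{\sigma_{y_0}+\tau}|H_i|^2$ tends to $\theta$;
\item the mean of $h^m\sum_\sigma D_\sigma$ is at most $C\theta h+o(1)$, since only a neighborhood of $\partial Q$ of width $h$ is involved.
\end{itemize}
Fix $\theta'>\theta$, with $\theta'<e_G$ if $\theta<e_G$. By Markov's inequality, $\int_{\sigma_{y_0}+\tau}|H_i|^2\le\theta'$ for a proportion at least $1-\theta/\theta'-o(1)$ of the translations. So there are translations $\tau_i$ in general position with
\[
D_\sigma\to0\ \text{ for far }\sigma,\qquad\int_{\sigma_{y_0}+\tau_i}|H_i|^2\le\theta',\qquad h^m\sum_\sigma D_\sigma\le C'h,
\]
where $C'$ depends on $\theta$ and $\theta'$ but not on $h$. All cells of dimension at most $3$ are far, so Lemma \ref{lem:luck} applies for large $i$.

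If defects are not allowed, we must check that $U_0$ extends over all $4$-cells. Both bundles are trivial over $2Q$, so $U_0$ is a map into $G$. By Lemma \ref{lem:luck}(iii) it extends over the far $4$-cells, and over $\sigma_{y_0}$ because $\theta'<e_G$.

If $n\ge6$ and $y,y'$ are adjacent, then $\partial\sigma_y$ and $\partial\sigma_{y'}$ bound the cylinder $[y,y']\times\partial[-h/2,h/2]^4$, which consists of far cells. The graph of these vertices is connected. If $n=5$, there are two cells $\sigma_{\pm1}$, and the rest of $\partial Q$ is a cylinder over $\Sp^3$ made of far cells. In both cases every map $U_0|_{\partial\sigma_y}$ is homotopic to $U_0|_{\partial\sigma_{y_0}}$, and so is null-homotopic.

Thus \eqref{eq:cube} applies and gives $\theta\le CC'h$. Since $h$ can be arbitrarily small, this is a contradiction. Hence $\theta\ge e_G$ $\nu$-almost everywhere, and $\nu=0$ if defects are allowed.\qed

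\subsection{Examples: proof of Proposition \ref{prop:sharp}}
Let $I$ be a standard instanton on $\R^4\cup\{\infty\}$ of energy $e_G$. It satisfies $|F_I(y)|\le C(1+|y|)^{-4}$. After the $W^{1,2}_{\rm loc}$ gauge transformation given by the unit quaternion $y/|y|$, also $|I(y)|\le C|y|^{-1}(1+|y|)^{-2}$.

\emph{Part (i), $n\ge6$.} Write $x=(x',x'')\in\R^m\times\R^4$, and let $A$ be the pullback of $I$ by $x\mapsto x''/|x|^2$. Then
\[
F_A=|x|^{-4}F_I(x''/|x|^2)+O\big(|x''|\,|x|^{-5}\,|F_I(x''/|x|^2)|\big),
\]
where the first term is regarded as a form in $dx''$. That term is $\omega$-ASD for $\omega=\pm dx'_1\wedge\dots\wedge dx'_m$, which satisfies \eqref{eq:alg}. Since $\int|y|^2|F_I|^2<\infty$, integration over dyadic shells gives $\int_{B_r}|SF_A|^2\le Cr^{m+2}$. By \eqref{eq:cal}, $A$ is almost minimizing with modulus $Cr$.

The rescaling $A_r$ is the pullback of $I$ by $x''/(r|x|^2)$. In the gauge above, its $L^2$ norm on a fixed annulus is $O(r)$. Its energy measure converges to $e_G\Hs^m$ on $\{x''=0\}$. So the trivial connection is a tangent cone, and $\Theta(A)=\kappa_ne_G$.

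\emph{Part (i), $n=5$.} Let $\mathsf s:\Sp^4\to\R^4\cup\{\infty\}$ be stereographic projection, and pull back $I$ by $x\mapsto\mathsf s(\pi(x))/|x|$. Each $a(t)$ is an instanton of scale $r=e^{-t}$. Thus $Y=e_G$ and $R\le Cr^2$, and $a(t)$ is at distance $O(r)$ from the trivial connection. By \eqref{eq:CW}, every competitor on $B_r^*$ has energy at least $e_Gr$. The claim follows from \eqref{eq:theta}.

\emph{Part (ii).} We need a minimizing cone $\varphi=\pi^*a_0$ with smooth link whose gauge class is not invariant under $SO(n)$.

For $n=5$, let $a_0$ be an $SU(2)$ instanton of charge one with $|F_{a_0}|$ non-constant. Its cone is minimizing by \eqref{eq:CW}.

For $n=2k\ge6$, take the $PU(k-1)$ connection induced by the Fubini--Study connection on $T\mathbb{CP}^{k-1}$, and pull it back to $\mathbb C^k\smallsetminus\{0\}$. Its curvature is primitive of type $(1,1)$. So it is $\omega$-ASD for the normalized $(k-2)$-nd power of the K\"ahler form, which satisfies \eqref{eq:alg}. By \eqref{eq:cal} it is minimizing. The kernel of $F_{a_0}$ is the Hopf line field, which is not invariant under $SO(n)$.

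Circle subgroups generate $SO(n)$, so some circle $(O_\vartheta)$ does not preserve the class of $a_0$. Since $\int^\infty\mu=\infty$, for every $c>0$ there is a smooth function $\vartheta(t)\to\infty$ with $0\le\vartheta'\le c\mu$. Let $A$ be the pullback of $\varphi$ by $x\mapsto O_{\vartheta(-\log|x|)}x$. Then $a(t)=O_{\vartheta(t)}^*a_0$ and $R\le Cc^2\mu^2$. For small $c$, \eqref{eq:theta} gives
\[
\YM_{B_r}(A)\le\big(\Theta(\varphi)+\varrho(r)^2\big)r^m .
\]
Every competitor on $B_r^*$ has the same trace as a rotation of $\varphi$. By Lemma \ref{lem:comp}, its energy is at least $\Theta(\varphi)r^m$. So $A$ is almost minimizing with modulus $\varrho$, and $\Theta(A)=\Theta(\varphi)$. Since $\vartheta\to\infty$ and $\vartheta'\to0$, every $O_\vartheta^*\varphi$ is a tangent cone of $A$.\qed

\begin{thebibliography}{99}

\bibitem{AS} D. Adams and L. Simon, \emph{Rates of asymptotic convergence near isolated singularities of geometric extrema}, Indiana Univ. Math. J. \textbf{37} (1988), 225--254.

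\bibitem{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A \textbf{362} (1978), 425--461.

\bibitem{CP} R. Caniato and D. Parise, \emph{Almost minimizing Yang--Mills fields: log-epiperimetric inequality, non-concentration, and uniqueness of tangents}, arXiv:2410.15540.

\bibitem{CR} R. Caniato and T. Rivi\`ere, \emph{Coulomb gauges and regularity for stationary weak Yang--Mills connections in supercritical dimension}, arXiv:2411.19910.

\bibitem{CS} X. Chen and S. Sun, \emph{Reflexive sheaves, Hermitian-Yang-Mills connections, and tangent cones}, Invent. Math. \textbf{225} (2021), 73--129.

\bibitem{CSV1} M. Colombo, L. Spolaor and B. Velichkov, \emph{A logarithmic epiperimetric inequality for the obstacle problem}, Geom. Funct. Anal. \textbf{28} (2018), 1029--1061.

\bibitem{CSV2} M. Colombo, L. Spolaor and B. Velichkov, \emph{On the asymptotic behavior of the solutions to parabolic variational inequalities}, J. Reine Angew. Math. \textbf{768} (2020), 149--182.

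\bibitem{EdSV} N. Edelen, L. Spolaor and B. Velichkov, \emph{The symmetric (log-)epiperimetric inequality and a decay-growth estimate}, Calc. Var. Partial Differential Equations \textbf{63} (2024), Paper No. 2.

\bibitem{ESV} M. Engelstein, L. Spolaor and B. Velichkov, \emph{(Log-)epiperimetric inequality and regularity over smooth cones for almost area-minimizing currents}, Geom. Topol. \textbf{23} (2019), 513--540.

\bibitem{JSW} A. Jacob, H. S\'a Earp and T. Walpuski, \emph{Tangent cones of Hermitian Yang--Mills connections with isolated singularities}, Math. Res. Lett. \textbf{25} (2018), 1429--1445.

\bibitem{Lin1} F.-H. Lin, \emph{Rectifiability of defect measures, fundamental groups and density of Sobolev mappings}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1996), 1--14.

\bibitem{Lin2} F.-H. Lin, \emph{Gradient estimates and blow-up analysis for stationary harmonic maps}, Ann. of Math. (2) \textbf{149} (1999), 785--829.

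\bibitem{Loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IHES notes, 1965.

\bibitem{Luck} S. Luckhaus, \emph{Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold}, Indiana Univ. Math. J. \textbf{37} (1988), 349--367.

\bibitem{PR1} M. Petrache and T. Rivi\`ere, \emph{The resolution of the Yang--Mills Plateau problem in super-critical dimensions}, Adv. Math. \textbf{316} (2017), 469--540.

\bibitem{PR2} M. Petrache and T. Rivi\`ere, \emph{The space of weak connections in high dimensions}, arXiv:1812.04432.

\bibitem{Preiss} D. Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. (2) \textbf{125} (1987), 537--643.

\bibitem{Reif} E. R. Reifenberg, \emph{An epiperimetric inequality related to the analyticity of minimal surfaces}, Ann. of Math. (2) \textbf{80} (1964), 1--14.

\bibitem{SU} R. Schoen and K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. \textbf{17} (1982), 307--335.

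\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of nonlinear evolution equations, with applications to geometric problems}, Ann. of Math. (2) \textbf{118} (1983), 525--571.

\bibitem{TT} T. Tao and G. Tian, \emph{A singularity removal theorem for Yang--Mills fields in higher dimensions}, J. Amer. Math. Soc. \textbf{17} (2004), 557--593.

\bibitem{Tian} G. Tian, \emph{Gauge theory and calibrated geometry. I}, Ann. of Math. (2) \textbf{151} (2000), 193--268.

\bibitem{Uhl} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982), 31--42.

\bibitem{Weh} K. Wehrheim, \emph{Uhlenbeck compactness}, European Mathematical Society, Z\"urich, 2004.

\bibitem{Yang} B. Yang, \emph{The uniqueness of tangent cones for Yang--Mills connections with isolated singularities}, Adv. Math. \textbf{180} (2003), 648--691.

\end{thebibliography}
\end{document}
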